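\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of volume doubling]{A short proof of volume doubling for locally finite weighted graphs with $CD\psi(n,-K)$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of Q.~Zhang's estimate
\begin{equation*}
    V(x,2r)\leq Ce^{c\sqrt{K}r}V(x,r)
\end{equation*}
for locally finite weighted graphs with the $CD\psi(n,-K)$ condition, and of the Li-Yau type inequalities behind it. The volume estimate follows by integrating one Li-Yau inequality twice, once in space and once in time. The proof needs neither a parabolic Harnack inequality nor an exponential integrability estimate, and it treats all $K\geq0$ and all $r>0$ together. It also removes one of the assumptions on $\psi$ and gives explicit constants.
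\end{abstract}

\maketitle

\section{Introduction}

In 1986, Li-Yau \cite{Li-Yau} proved that on a complete $n$-dimensional manifold of nonnegative Ricci curvature, every positive solution of the heat equation obeys
\begin{equation*}
    |\nabla\log u|^{2}-\frac{\partial_{t}u}{u}\leq\frac{n}{2t}.
\end{equation*}
Semigroup proofs were given by Bakry-Ledoux \cite{Bakry-Ledoux} and Baudoin-Garofalo \cite{Baudoin-Garofalo}, and versions for negative curvature with time dependent coefficients can be found in Li-Xu \cite{Li-Xu}. On graphs, where the chain rule fails, Bauer et al.\ \cite{Bauer} obtained an analogue in 2015 under their condition $CDE$. In 2018, M\"unch \cite{Munch} attached a curvature dimension condition $CD\psi$ to each concave function $\psi$ and proved the corresponding inequality on finite graphs. For negative $CD\psi$ curvature bounds, see \cite{Li-Zhang, Lv-Wang, Zhang}.

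The heat equation also gives access to volume doubling. In 2011, Baudoin-Garofalo \cite{Baudoin-Garofalo} derived it on manifolds from two ingredients. An exponential integrability estimate shows that a ball retains part of its heat, and the parabolic Harnack inequality spreads this heat over a larger ball. In 2019, Horn et al.\ \cite{Horn} carried this out on graphs under $CDE'(n,0)$. In 2026, Zhang \cite{Zhang} extended the method to $CD\psi(n,-K)$, with separate arguments according to the sizes of $Kr^2$, $K$ and $r$.

A second line of work concerns the classical Bakry-\'Emery condition. M\"unch \cite{Munch2}, Russ-Pajot \cite{Russ-Pajot} and Guo-Huang-Huang \cite{Guo} proved doubling under nonnegative curvature by means of a nonlinear heat equation. Recently, Ding-Liu-Zhou \cite{Ding} obtained the estimate \eqref{doubling} below under a dimension free lower bound $-K$ on the Bakry-\'Emery curvature. For suitably regular $\psi$ this hypothesis follows from $CD\psi(n,-K)$, so their theorem contains Zhang's in that case. Its proof combines a log-Harnack inequality, entropy estimates and the nonlinear heat flow. We do not recover their dimension free result.

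In this paper, we reprove the two main theorems of \cite{Zhang} from the definitions, and show that the second is a quick consequence of the first. The first is the following family of gradient estimates \cite[Theorem 1.1]{Zhang}. The standing assumptions on the graph are those of \cite{Zhang} and are listed in Section 2.

\begin{theorem}\label{thm:gradient}
Suppose that a locally finite weighted graph $G$ satisfies $CD\psi(n,-K)$ for some $K\geq0$ and some concave $\psi\in C^{1}(0,+\infty)$. If $b>\frac12$ and $u=P_tf$ with $0\leq f\in\ell^\infty(V)$, $f\not\equiv0$, then for all $t>0$,
\begin{equation}\label{gradient}
    \Gamma^\psi(u)\leq\psi'(1)\left(1+\frac{2Kt}{2b+1}\right)\frac{\Delta u}{u}
    +\frac n2\left(\frac{b^2}{(2b-1)t}+\frac{K^2t}{2b+1}+K\right).
\end{equation}
\end{theorem}

Our main object is the volume estimate.

\begin{theorem}\label{thm:doubling}
Suppose that a locally finite weighted graph $G$ satisfies $CD\psi(n,-K)$ for some $K\geq0$ and some concave $\psi\in C^{1}(0,+\infty)$ with $\psi'(1)>0$ and $H_\psi<\infty$. Then for all $x\in V$ and $r>0$,
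\begin{equation}\label{doubling}
    V(x,2r)\leq Ce^{c\sqrt Kr}V(x,r),
\end{equation}
where
\begin{equation*}
    C=2e^{16A^2D_\mu},\qquad c=2A,\qquad
    A=2\sqrt{\bigl(3n+2\psi'(1)\bigr)H_\psi\frac{\mu_{\max}}{w_{\min}}}.
\end{equation*}
\end{theorem}

This is \cite[Theorem 1.2]{Zhang} without the further hypothesis made there, namely
\begin{equation}\label{eta}
    \limsup_{\lambda\downarrow0}\lambda^{-2}\max\left\{\overline\psi(e^{\lambda}),\overline\psi(e^{-\lambda})\right\}<\infty.
\end{equation}

The idea is as follows. A Li-Yau inequality would be a pure gradient bound were it not for the term $\partial_tu$, and there are two ways to integrate this term away. Summing over the vertices removes it because mass is conserved. This shows that heat leaves a ball slowly. Integrating in time against $t^me^{-mt/T}$, for the right $m$, makes it cancel the term of order $1/t$. This shows that a time average of $u$ has a Lipschitz logarithm. Starting the heat flow from a cutoff function of $B(x,r)$, we thus obtain a function of mass at most $V(x,r)$ which is bounded below on $B(x,2r)$, and \eqref{doubling} follows.

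Several ingredients are borrowed. The proof of Theorem \ref{thm:gradient} is the computation of \cite{Baudoin-Garofalo, Zhang}, run forward in time and arranged as a completed square in the manner of \cite{Li-Xu}; only the presentation is shorter. The summation in space is in the spirit of Nash's moment bound \cite{Nash} and of Ledoux's proof of Buser's inequality \cite{Ledoux}, which was adapted to graphs in \cite{Bauer}. Comparing volumes by evolving a truncated distance function and tracking its mass follows M\"unch \cite{Munch2}. Resolvents and weighted time integrals occur in \cite{Guo, Ding}, where they serve to control how far the heat flow spreads. What is new, as far as we know, is the use of the summed Li-Yau inequality in place of exponential integrability, and of the time averaged one in place of the Harnack inequality.

Section 2 fixes the notation. Section 3 contains the proof of Theorem \ref{thm:gradient}. In Section 4, we carry out the two integrations, prove Theorem \ref{thm:doubling} and record some consequences.

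\section{Preliminaries}

Throughout, $G=(V,E)$ is a connected graph with at least two vertices, each having finitely many neighbors. It carries a vertex measure $\mu>0$ and edge weights $w_{xy}=w_{yx}>0$. We put $\deg(x)=\sum_{y\sim x}w_{xy}$. As in \cite{Zhang}, the term \emph{locally finite weighted graph} includes the requirements
\begin{equation*}
    D_\mu:=\sup_{x}\frac{\deg(x)}{\mu(x)}<\infty,\qquad
    \mu_{\max}:=\sup_x\mu(x)<\infty,\qquad
    w_{\min}:=\inf_{x\sim y}w_{xy}>0.
\end{equation*}
We write $d$ for the graph distance, $B(x,r)=\{y:d(x,y)<r\}$ for the open ball, $V(x,r)=\mu(B(x,r))$ for its volume, and $a_+=\max\{a,0\}$.

\subsection{Curvature dimension condition}
The Laplacian is
\begin{equation*}
    \Delta f(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}\bigl(f(y)-f(x)\bigr).
\end{equation*}
The following notions are due to M\"unch \cite{Munch}. Given a concave $\psi\in C^1(0,+\infty)$, put
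\begin{equation*}
    \overline\psi(s)=\psi'(1)(s-1)-\psi(s)+\psi(1),\qquad
    H_\psi=\sup_{s>1}\frac{(\log s)^2}{\overline\psi(s)}.
\end{equation*}
The function $\overline\psi$ is convex and nonnegative, and it vanishes at $1$. For $f>0$, let
\begin{align*}
    \Delta^\psi f(x)&=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}\left[\psi\left(\frac{f(y)}{f(x)}\right)-\psi(1)\right],\\
    \Gamma^\psi(f)(x)&=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}\,\overline\psi\left(\frac{f(y)}{f(x)}\right),\\
    \Omega^\psi f(x)&=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}\,\psi'\left(\frac{f(y)}{f(x)}\right)\frac{f(y)}{f(x)}\left[\frac{\Delta f(y)}{f(y)}-\frac{\Delta f(x)}{f(x)}\right],\\
    2\Gamma_2^\psi(f)&=\Omega^\psi f+\frac{\Delta f\cdot\Delta^\psi f}{f}-\frac{\Delta(f\Delta^\psi f)}{f}.
\end{align*}
In particular,
\begin{equation}\label{chain}
    0\leq\Gamma^\psi(f)=\psi'(1)\frac{\Delta f}{f}-\Delta^\psi f.
\end{equation}
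For $n>0$, the condition $CD\psi(n,-K)$ means that
\begin{equation*}
    \Gamma_2^\psi(f)\geq\frac1n\bigl(\Delta^\psi f\bigr)^2-K\Gamma^\psi(f)\qquad\text{for all }f>0.
\end{equation*}

\subsection{Heat kernel and heat semigroup}
Since $D_\mu<\infty$, the operator $\Delta$ is bounded on $\ell^\infty(V)$, and $P_t=e^{t\Delta}$ is smooth in $t$ in operator norm. We have $P_t=e^{-tD_\mu}e^{t(\Delta+D_\mu)}$, where $\Delta+D_\mu$ has nonnegative entries and is symmetric with respect to $\mu$. Together with connectedness and $\Delta\mathbf 1=0$, this gives the standard facts that for $t>0$,
\begin{gather*}
    P_tf(x)=\sum_{y}\mu(y)p(t,x,y)f(y),\\
    p(t,x,y)=p(t,y,x)>0,\qquad \sum_y\mu(y)p(t,x,y)=1.
\end{gather*}
Thus $P_t$ preserves order and constants, and $\sum_y\mu(y)P_tf(y)=\sum_y\mu(y)f(y)$ for $f\geq0$. Moreover, $p(t,x,\cdot)=P_t\bigl(\mathbf 1_{\{x\}}/\mu(x)\bigr)$.

\section{A family of Li-Yau inequalities}

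\begin{proof}[Proof of Theorem \ref{thm:gradient}]
We may assume that $\inf f>0$. Indeed, $P_t(f+\varepsilon)=P_tf+\varepsilon$ and $P_tf>0$, so we can let $\varepsilon\downarrow0$ in \eqref{gradient} at each vertex.

Put $\mathcal L=\partial_t-\Delta$, so that $\mathcal Lu=\mathcal L\Delta u=0$. Differentiating the finite sum that defines $\Delta^\psi u$ gives $\partial_t\Delta^\psi u=\Omega^\psi u$. The definition of $\Gamma_2^\psi$ therefore reads $\mathcal L(u\Delta^\psi u)=2u\Gamma_2^\psi(u)$, and by \eqref{chain},
\begin{equation}\label{bochner}
    \mathcal L\bigl(u\Gamma^\psi(u)\bigr)=-2u\Gamma_2^\psi(u).
\end{equation}
Set
\begin{equation*}
    \theta=1+\frac{2Kt}{2b+1},\qquad
    \xi=\frac n2\left(\frac{b^2}{(2b-1)t}+\frac{K^2t}{2b+1}+K\right),\qquad
    \gamma=\frac bt+K.
\end{equation*}
Then $(t^{2b}\theta)'=2\gamma t^{2b}$ and $(t^{2b}\xi)'=\frac n2\gamma^2t^{2b}$. We have to show that
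\begin{equation*}
    F:=t^{2b}\left(u\Gamma^\psi(u)-\psi'(1)\theta\Delta u-\xi u\right)
\end{equation*}
is nonpositive. By \eqref{bochner}, the curvature condition and \eqref{chain},
\begin{align*}
    \frac{\mathcal LF}{t^{2b}u}
    &=-2\Gamma_2^\psi(u)+\frac{2b}{t}\Gamma^\psi(u)-2\gamma\psi'(1)\frac{\Delta u}{u}-\frac n2\gamma^2\\
    &\leq-\frac2n\bigl(\Delta^\psi u\bigr)^2-2\gamma\Delta^\psi u-\frac n2\gamma^2
    =-\frac2n\left(\Delta^\psi u+\frac{n\gamma}2\right)^2\leq0.
\end{align*}
Since $\inf f\leq u\leq\sup f$, all ratios $u(t,y)/u(t,x)$ lie in one compact subinterval of $(0,+\infty)$, on which $\psi'$ is uniformly continuous. As $D_\mu<\infty$, it follows that $t\mapsto u\Gamma^\psi(u)$ is a bounded $C^1$ curve in $\ell^\infty(V)$. Hence $F$ is a $C^1$ curve for $t>0$, and $\|F(s)\|_\infty\to0$ as $s\downarrow0$ because $2b>1$. Finally, $\partial_sP_{t-s}F(s)=P_{t-s}\mathcal LF(s)\leq0$ for $0<s<t$, so
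\begin{equation*}
    F(t)\leq\lim_{s\downarrow0}P_{t-s}F(s)=0.\qedhere
\end{equation*}
\end{proof}

We shall use a version in which the coefficient of $\partial_tu$ is constant. Let
\begin{equation*}
    \sigma(t)=\sqrt{\frac1t+K}.
\end{equation*}

\begin{corollary}\label{cor:LY}
In the setting of Theorem \ref{thm:gradient},
\begin{equation*}
    \Gamma^\psi(u)\leq2\psi'(1)\frac{\partial_tu}{u}+3n\sigma(t)^2.
\end{equation*}
\end{corollary}

\begin{proof}
Fix $t$ and let $\tau=\sigma(t)^{-2}$, so that $\tau\leq t$ and $K\tau\leq1$. Apply Theorem \ref{thm:gradient} with $b=1$ to the function $P_{t-\tau}f$ at time $\tau$. Since $1\leq\theta(\tau)\leq2$ and $\xi(\tau)\leq\frac{3n}{2\tau}$, we get
\begin{equation*}
    \frac{\Gamma^\psi(u)}2\leq\frac{\Gamma^\psi(u)}{\theta(\tau)}\leq\psi'(1)\frac{\partial_tu}{u}+\frac{3n}{2\tau}.\qedhere
\end{equation*}
\end{proof}

\section{Volume doubling}

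We now assume the hypotheses of Theorem \ref{thm:doubling}. Let $\alpha=2\psi'(1)$ and $\beta=3n+\alpha$. Then $0<\alpha\leq\beta$, and by Corollary \ref{cor:LY}, every $u=P_tf$ with $0\leq f\in\ell^\infty(V)$, $f\not\equiv0$, satisfies
\begin{equation}\label{LY}
    u\Gamma^\psi(u)\leq\alpha\,\partial_tu+\beta\sigma(t)^2u.
\end{equation}
Curvature will enter only through this inequality. Put $Q=4H_\psi\mu_{\max}/w_{\min}$, so that $A=\sqrt{Q\beta}$. We first bound the increment along an edge by the left side of \eqref{LY}.

\begin{lemma}\label{lem:edge}
For every positive function $u$ on $V$ and all $y\sim z$,
\begin{equation*}
    \bigl(u(z)-u(y)\bigr)_+\leq\sqrt{Q\,u(z)}\,\sqrt{\bigl(u\Gamma^\psi(u)\bigr)(y)}.
\end{equation*}
\end{lemma}

\begin{proof}
For $s\geq1$ we have $(s-1)^2\leq(s\log s)^2\leq H_\psi s^2\overline\psi(s)$. In particular $4H_\psi\overline\psi(2)\geq1$, so convexity and $\overline\psi(1)=0$ give $4H_\psi\overline\psi(s)\geq s-1$ for $s\geq2$. Using the first bound on $[1,2]$ and the second on $[2,+\infty)$, we find
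\begin{equation*}
    (s-1)^2\leq4H_\psi\,s\,\overline\psi(s),\qquad s\geq1.
\end{equation*}
If $u(z)\geq u(y)$, take $s=u(z)/u(y)$, multiply by $u(y)^2$, and note that $\overline\psi(s)\leq\frac{\mu_{\max}}{w_{\min}}\Gamma^\psi(u)(y)$. Otherwise there is nothing to prove.
\end{proof}

Next we sum \eqref{LY} in space.

\begin{lemma}\label{lem:space}
Let $x\in V$, $r>0$ and $f=\bigl(1-d(x,\cdot)/r\bigr)_+$. Then for all $t>0$,
\begin{equation*}
    P_tf(x)\geq1-\frac{2AD_\mu}{r}\sqrt{t(1+Kt)}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $u=p(t,x,\cdot)$. Then $\sum_y\mu(y)u(y)=1$. Also $\sum_y\mu(y)\Delta u(y)=0$, this being an absolutely convergent antisymmetric double sum. Hence \eqref{LY} gives
\begin{equation*}
    \sum_y\mu(y)\bigl(u\Gamma^\psi(u)\bigr)(y)\leq\beta\sigma(t)^2.
\end{equation*}
By Lemma \ref{lem:edge}, the Cauchy-Schwarz inequality and $\deg\leq D_\mu\,\mu$,
\begin{align*}
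    \sum_{\{y,z\}\in E}w_{yz}|u(z)-u(y)|
    &=\sum_y\sum_{z\sim y}w_{yz}\bigl(u(z)-u(y)\bigr)_+\\
    &\leq\sqrt{QD_\mu}\,\sqrt{D_\mu\beta\sigma(t)^2}=AD_\mu\sigma(t).
\end{align*}
The function $f$ has finite support and changes by at most $1/r$ along an edge. Summation by parts thus yields
\begin{align*}
    \partial_tP_tf(x)&=\sum_y\mu(y)f(y)\Delta u(y)\\
    &=-\sum_{\{y,z\}\in E}w_{yz}\bigl(f(z)-f(y)\bigr)\bigl(u(z)-u(y)\bigr)
    \geq-\frac{AD_\mu}{r}\sigma(t).
\end{align*}
Now integrate over $(0,t)$, using $f(x)=1$ and $\sigma(s)\leq\sqrt{(1+Kt)/s}$ for $s\leq t$.
\end{proof}

We then integrate \eqref{LY} in time. Let $m=\beta/\alpha\geq1$. For $T>0$, let $k$ be the probability density on $(0,+\infty)$ proportional to $t^me^{-mt/T}$. It satisfies
\begin{equation}\label{weight}
    \alpha k'(t)=\beta\left(\frac1t-\frac1T\right)k(t),\qquad
    \int_0^\infty t\,k(t)\,dt=\frac{m+1}{m}T\leq2T.
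\end{equation}

\begin{lemma}\label{lem:time}
Let $0\leq f\in\ell^\infty(V)$, $f\not\equiv0$, and $g=\int_0^\infty k(t)P_tf\,dt$. Then for all $y,z\in V$,
\begin{equation*}
    g(z)\leq e^{A\sigma(T)d(y,z)}g(y).
\end{equation*}
\end{lemma}

\begin{proof}
Let $u=P_tf$. Multiply \eqref{LY} by $k$ and integrate by parts. There are no boundary terms, since $u$ is bounded and $k$ vanishes at $0$ and at $+\infty$. By \eqref{weight},
\begin{equation*}
    \int_0^\infty k\,u\Gamma^\psi(u)\,dt
    \leq\int_0^\infty\bigl(\beta\sigma(t)^2k-\alpha k'\bigr)u\,dt=\beta\sigma(T)^2g.
\end{equation*}
For $y\sim z$, Lemma \ref{lem:edge} and the Cauchy-Schwarz inequality now give
\begin{equation*}
    g(z)-g(y)\leq\sqrt{Qg(z)}\,\sqrt{\beta\sigma(T)^2g(y)}=A\sigma(T)\sqrt{g(y)g(z)}.
\end{equation*}
With $\lambda=\log\bigl(g(z)/g(y)\bigr)$, this says $2\sinh(\lambda/2)\leq A\sigma(T)$, whence $\lambda\leq A\sigma(T)$. The general case follows by adding these bounds along a shortest path.
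\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
The function $T\sigma(T)=\sqrt{T(1+KT)}$ increases continuously from $0$ to $+\infty$, so we can choose $T$ with
\begin{equation*}
    8AD_\mu T\sigma(T)=r.
\end{equation*}
Then $8AD_\mu T\sqrt K\leq r$, and therefore
\begin{equation}\label{scale}
    r\sigma(T)=8AD_\mu(1+KT)\leq8AD_\mu+\sqrt Kr.
\end{equation}
Let $f=\bigl(1-d(x,\cdot)/r\bigr)_+$ and $g=\int_0^\infty k(t)P_tf\,dt$. By Lemma \ref{lem:space}, the Cauchy-Schwarz inequality and \eqref{weight},
\begin{equation*}
    g(x)\geq1-\frac{2AD_\mu}{r}\sqrt{2T(1+2KT)}\geq1-\frac{4AD_\mu}{r}T\sigma(T)=\frac12.
\end{equation*}
By Lemma \ref{lem:time}, $g\geq\frac12e^{-2Ar\sigma(T)}$ on $B(x,2r)$. Since $P_t$ preserves mass and $f\leq\mathbf 1_{B(x,r)}$,
\begin{equation*}
    \frac12e^{-2Ar\sigma(T)}V(x,2r)\leq\sum_y\mu(y)g(y)=\sum_y\mu(y)f(y)\leq V(x,r).
\end{equation*}
In view of \eqref{scale}, this proves \eqref{doubling}.
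\end{proof}

\begin{remark}
Condition \eqref{eta} does not follow from the other assumptions on $\psi$. The function $\psi(s)=s-|s-1|^{3/2}(s+1)^{-1/2}$ is concave and $C^1$, with $\psi'(1)=1$ and $H_\psi<\infty$, but $\overline\psi(e^\lambda)$ is of order $\lambda^{3/2}$ as $\lambda\downarrow0$.
\end{remark}

\begin{remark}
The argument gives \eqref{doubling}, with $A=\sqrt{Q\beta}$, whenever $H_\psi<\infty$ and \eqref{LY} holds for some $0<\alpha\leq\beta$. For example, let $\psi(s)=\sqrt s$, so that $H_\psi=8$ and $u\Gamma^\psi(u)$ is the usual gradient form $\Gamma(\sqrt u)$. Under $CDE(n,-K)$, positive solutions of the heat equation on $G$ satisfy
\begin{equation*}
    \Gamma(\sqrt u)\leq\partial_tu+2n\sigma(t)^2u.
\end{equation*}
This is the estimate of \cite{Bauer} as stated in \cite[Theorem 2.2]{Bauer-Hua-Yau}, with $q=0$, $\rho=\frac12$ and $R\to\infty$. Hence $CDE(n,-K)$ implies an estimate of the form \eqref{doubling}. For $K=0$, this implication was listed as open in \cite{Bauer-Hua-Yau}. It also follows from \cite{Ding}.
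\end{remark}

Lastly, we recover the spectral statement of \cite{Zhang} by the usual test function argument.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:doubling} with $K=0$, the bottom $\lambda_0(G)$ of the spectrum of $-\Delta$ on $\ell^2(V,\mu)$ is zero.
\end{corollary}

\begin{proof}
The function $f=\bigl(2r-d(x,\cdot)\bigr)_+$ vanishes outside $B(x,2r)$, changes by at most $1$ along an edge, and is at least $r$ on $B(x,r)$. Hence
\begin{equation*}
    0\leq\lambda_0(G)\leq\frac{\sum_{\{y,z\}\in E}w_{yz}\bigl(f(z)-f(y)\bigr)^2}{\sum_y\mu(y)f(y)^2}
    \leq\frac{D_\mu V(x,2r)}{r^2V(x,r)}\leq\frac{CD_\mu}{r^2},
\end{equation*}
and we let $r\to\infty$.
\end{proof}

\end{document}
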